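# A short proof of the Hanzer–Savin theorem on Eisenstein series arising from Jordan algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanzer and Savin identified the residues of the degenerate Eisenstein series attached to a Jordan algebra $J_r(D)$ with $4\mid\dim D$. We give a short proof. At the points in question, each term of the constant term either converges absolutely or has a strictly negative exponent. This gives square integrability at once, and simplicity of the poles follows. No Fourier–Jacobi theory, induction on $r$, $p$-adic composition series or Aubert duality is needed, and two of the original hypotheses can be dropped.

## 1. Introduction

Let $k$ be a global field of characteristic not $2$, with adele ring $\mathbb A$. Let $D$ be a nondegenerate quadratic space over $k$ if $r=2$, and a composition algebra if $r\ge3$. Put $d=\dim D$. Let $G$ be the simply connected group attached to $J=J_r(D)$ as in [HS, §2]. It has a maximal parabolic subgroup $P=MN$ with $N\cong J$. Let $\omega$ be the fundamental character of $M$.

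Throughout, **$4\mid d$ and $D$ has trivial discriminant**. Thus $G$ is a spin group if $r=2$, has type $D_{2r}$ if $d=4$, and has type $E_7$ if $(r,d)=(3,8)$. It splits at almost all places.

Let $I(s)=\operatorname{Ind}_{P(\mathbb A)}^{G(\mathbb A)}|\omega|^s=\bigotimes' I_v(s)$, with normalized induction and $K$-finite vectors. A section $f_s$ is *standard* if $f_s|_K$ is independent of $s$. Holomorphic sections are finite combinations of standard ones with holomorphic coefficients. For such a section, let $E(s,f)$ be the meromorphic continuation of
$$\sum_{\gamma\in P(k)\backslash G(k)}f_s(\gamma g).$$

**Theorem.** *Let $s_0=1+jd/2$ with $0\le j\le r-1$. Then $E(s,f)$ has at most a simple pole at $s_0$, and the pole is attained for some $f$. The residues are square integrable. They form a representation isomorphic to the co-socle (the largest semisimple quotient) of $I(s_0)$.*

### Previous work

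Hanzer and Savin [HS, Theorem 6.4] proved this under two more hypotheses: $D$ is split or anisotropic over $k$, and likewise at each real place. Their proof bounds the poles by induction on $r$, using Ikeda's Fourier–Jacobi coefficients [I]. It finds the $p$-adic composition series by extending Weissman's Fourier–Jacobi functor [We] and computing quaternionic $c$-functions. It gets square integrability from distinguished unipotent orbits and Aubert duality. At infinite places it quotes composition series and Jantzen filtrations from Sahi [S1, S2].

There is later work for split groups. Halawi and Segal [HaS] treat type $E_n$ by computer. Hegde determines the poles for the spherical section [H1]. He also proves square integrability of spherical residues at distinguished points by equivariant localization [H2], following ideas of Kazhdan and Okounkov. I know of no proof of the full theorem other than [HS].

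### What is new

The new idea is the dichotomy in Lemma 1. Each term of the constant term has a rank $b\in\{0,\dots,r\}$. It converges absolutely for $s>bd/2$, and its exponent is strictly negative for $0<s<bd/2$. Since $s_0$ is not a multiple of $d/2$, every polar Laurent coefficient is square integrable, with no cancellation to check. A self-adjoint Hecke operator then excludes multiple poles.

The proof uses the general theory of Eisenstein series and intertwining operators, the Gindikin–Karpelevich formula and the geometric lemma. At infinite places it uses the known formula for the Lie algebra action on $K$-types, stated in §5. It takes only the set-up from [HS], and none of its results.

The idea of detecting the residue through the long intertwining operator is from [HS]. Sorting the constant term by rank is familiar from Kudla and Rallis [KR]. The arguments by self-adjointness and by multiplicity one in a Jacquet module are classical.

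The proof occupies §§2–5. An independent appendix proves the complementary fact that, over a number field, there are no other poles on the positive real axis.

## 2. A lemma on roots

The diagonal idempotents of $J$ give $r$ commuting long-root subgroups $\mathrm{SL}_2$ of $G$. Let $T\cong\mathbb G_m^r$ be their diagonal torus. By the Peirce decomposition, the nonzero weights of $T$ on $\mathfrak g$ are $\pm2\varepsilon_i$, with multiplicity $1$, and $\pm\varepsilon_i\pm\varepsilon_l$, with multiplicity $d$. The weights in $N$ are the $\varepsilon_i+\varepsilon_l$ with $i\le l$, and $\omega=\sum\varepsilon_i$.

In this section the ground field is $k$ or a completion $k_v$. Let $\Phi$ be the root system of a maximal split torus containing $T$, with Weyl group $W$ and multiplicities $m_\alpha$. It is irreducible and reduced.

Identify $2\varepsilon_i$ with the root of the $i$-th $\mathrm{SL}_2$, and scale the invariant inner product so that the $\varepsilon_i$ are orthonormal. Restriction to $T$ is then orthogonal projection onto their span. Order $\Phi$ lexicographically, starting with $\varepsilon_1,\dots,\varepsilon_r$. This defines a minimal parabolic subgroup $P_0=M_0N_0\subset P$.

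Half-sums of roots are counted with multiplicity. Let $\rho_M$ be the half-sum of the positive roots $\Phi_M^+$ of $M$, and put
$$\lambda_s=s\omega-\rho_M,\qquad W^M=\{w\in W: w\Phi_M^+>0\}.$$
Then $\operatorname{Ind}_P^G|\omega|^s\subset\operatorname{Ind}_{P_0}^G\lambda_s$.

An element $w\in W^M$ is determined by $w^{-1}\omega$, which is dominant for $M$. There are unique $a,b\ge0$ with $a+b=r$ such that
$$w^{-1}\omega=\omega'-\omega'',\qquad \omega'=\varepsilon_1+\dots+\varepsilon_a,\quad \omega''=\varepsilon_{a+1}+\dots+\varepsilon_r. \tag{1}$$
Indeed, these $r+1$ vectors are $M$-dominant elements of $W\omega$, and $W_M$ has exactly $r+1$ orbits on $W\omega$. The count is well known (compare [RRS]) and is immediate in each case:

- For $C_r$ (anisotropic $D$) and for $D_{2r}$, count the minus signs in a conjugate of $\omega$.
- For $r=2$, the orbits in the usual orthogonal coordinates are $\{e_1\}$, $\{\pm e_i\}_{i>1}$ and $\{-e_1\}$.
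- For $E_7$, we have $56=1+27+27+1$.

Call $b$ the *rank* of $w$. The only element of rank $0$ is $1$. The only element of rank $r$ is denoted $w_0$; it satisfies $w_0\lambda_s=\lambda_{-s}$.

**Lemma 1.** *Let $w\in W^M$ have rank $b$, and let $s$ be real.*

(a) *If $0<s<bd/2$, then all coefficients of $w\lambda_s$ in the basis of simple roots are strictly negative.*

(b) *If $s>bd/2$, then $\langle\lambda_s,\alpha^\vee\rangle>m_\alpha$ for every $\alpha>0$ with $w\alpha<0$.*

(c) *If $s\notin\frac d2\mathbb Z$, then $w\lambda_s=\lambda_s$ only for $w=1$, and $w\lambda_s=\lambda_{-s}$ only for $w=w_0$.*

*Proof.* Let $\Phi_{p,q}$ be the set of roots with $(\alpha,\omega')=p$ and $(\alpha,\omega'')=q$. Let $\rho_{p,q}$ be its half-sum, and let $\rho_L$ be the half-sum of $\Phi_{0,0}^+$.

The negative of the product of the reflections in $\varepsilon_1,\dots,\varepsilon_r$ preserves $\Phi_{p,q}$. So $\rho_{p,q}$ lies in the span of the $\varepsilon_i$, and can be read off from the weights of $T$:
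$$\rho_{1,\pm1}=\tfrac d2(b\omega'\pm a\omega''),\qquad \rho_{0,2}=\bigl(1+\tfrac{(b-1)d}2\bigr)\omega''.$$
Since $\rho_M=\rho_L+\rho_{1,-1}$,
$$\lambda_s=-\rho_L+\bigl(s-\tfrac{bd}2\bigr)\omega'+\bigl(s+\tfrac{ad}2\bigr)\omega''. \tag{2}$$

(a) By (1), the root $w(2\varepsilon_i)$ is positive for $i\le a$ and negative for $i>a$. Hence $w\rho_L$, $w\omega'$ and $-w\omega''$ have nonnegative coefficients in the simple roots. The last two add up to $\omega$, whose coefficients are all strictly positive. By (2), $-w\lambda_s$ is a combination of these three vectors with strictly positive weights.

(b) Such an $\alpha$ is a root of $N$, and $(\alpha,\omega'-\omega'')=(w\alpha,\omega)\le0$. So $\alpha\in\Phi_{p,q}$ with $(p,q)=(1,1)$ or $(0,2)$.

The set $\Psi=\Phi_{p,q}\cup(-\Phi_{0,0}^+)$ is a positive system for the roots orthogonal to $\omega'-\omega''$, respectively to $\omega'$. Its half-sum is $\rho_\Psi=\rho_{p,q}-\rho_L$. We have $\langle\rho_\Psi,\alpha^\vee\rangle\ge m_\alpha$, because
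$$\langle\rho_\Psi,\alpha^\vee\rangle\,\alpha=\rho_\Psi-s_\alpha\rho_\Psi=\sum_{\gamma\in\Psi,\ s_\alpha\gamma\notin\Psi}m_\gamma\gamma$$
and the sum includes $\gamma=\alpha$. Finally, (2) gives
$$(\lambda_s-\rho_\Psi,\alpha)=\begin{cases}2s-bd,&\alpha\in\Phi_{1,1},\\ 2s-bd+(a+1)d-2,&\alpha\in\Phi_{0,2},\end{cases}$$
which is positive in both cases.

(c) By (1) and (2),
$$(w\lambda_s,\omega)=rs-b(2s+ad)=-rs+a(2s-bd).$$
Since $(\lambda_{\pm s},\omega)=\pm rs$, the two equalities in (c) force $b=0$ and $a=0$ respectively. ∎

## 3. Square integrability and simplicity

We use three standard facts.

**Constant term.** Unfolding along the Bruhat decomposition gives
$$E(s,f)_{P_0}=\sum_{w\in W^M}M(w,\lambda_s)f_s, \tag{3}$$
where $M(w,\lambda)$ is the standard intertwining operator. The $w$-term has normalized exponent $w\lambda_s$. The constant terms along other parabolic subgroups are sums of Eisenstein series induced from characters. So $E(s,f)$ and its Laurent coefficients are automorphic forms *concentrated on $P_0$*: their cuspidal components along all other standard parabolic subgroups vanish.

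**Convergence.** The integral $M(w,\lambda)$ converges absolutely and is holomorphic when $\operatorname{Re}\langle\lambda,\alpha^\vee\rangle>m_\alpha$ for all $\alpha>0$ with $w\alpha<0$. For a simple reflection this is Godement's range [MW, II.1.6]. The general case follows from a reduced decomposition of $w$ and Tonelli's theorem.

**Langlands' criterion** [MW, I.4.11]. An automorphic form concentrated on $P_0$ is square integrable if the real parts of its exponents along $P_0$ have strictly negative coefficients in the simple roots.

**Proposition 2.** *Let $s_0>0$ with $s_0\notin\frac d2\mathbb Z$. Then $E(s,f)$ has at most a simple pole at $s_0$, and its residue is square integrable.*

*Proof.* Write $E(s,f)=\sum_n E_n(s-s_0)^n$. By Lemma 1(b), the terms of (3) with $bd/2<s_0$ are holomorphic at $s_0$. By Lemma 1(a), all other terms have strictly negative exponents there. Hence **every** $E_n$ with $n<0$ is square integrable.

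Choose a finite place $v$ where $G$ splits and $f$ is fixed by a hyperspecial subgroup $K_v$. Take $t\in M(k_v)$ with $|\omega(t)|\ne1$. Let $\mathcal T$ be the Hecke operator given by the characteristic function of $C=K_vtK_v\cup K_vt^{-1}K_v$. It is bounded and self-adjoint on $L^2(G(k)\backslash G(\mathbb A))$.

We have $\mathcal TE(s,f)=\tau(s)E(s,f)$, where $\tau(s)$ is the integral over $C$ of the normalized spherical vector of $I_v(s)$. Thus $\tau$ is a nonconstant Laurent polynomial in $q_v^{s}$ with nonnegative coefficients. It is even in $s$, because $C=C^{-1}$ and $I_v(-s)$ is dual to $I_v(s)$. Therefore $\tau'(s_0)>0$.

Suppose the pole has order $m\ge2$. Comparing Laurent coefficients gives
$$(\mathcal T-\tau(s_0))E_{-m}=0,\qquad(\mathcal T-\tau(s_0))E_{1-m}=\tau'(s_0)E_{-m}.$$
Both $E_{-m}$ and $E_{1-m}$ are square integrable, so
$$\tau'(s_0)\|E_{-m}\|^2=\langle E_{1-m},(\mathcal T-\tau(s_0))E_{-m}\rangle=0,$$
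a contradiction. ∎

## 4. The residual representation

Fix $s_0=1+jd/2$. It is odd and $d/2$ is even, so Proposition 2 applies. As the pole is at most simple,
$$R(f_{s_0})=\operatorname{Res}_{s=s_0}E(s,f)$$
defines an equivariant map on $I(s_0)$. Its image is admissible and unitary, hence semisimple. It remains to show that $R\ne0$ and that every irreducible quotient of $I(s_0)$ factors through $R$.

The $w_0$-term of (3) is
$$A(s)f_s(g)=\int_{N(\mathbb A)}f_s(w_0^{-1}ng)\,dn.$$
By Lemma 1(c), no other term has the same exponent at $s_0$. Functions with distinct exponents are linearly independent, so
$$A(s)\text{ has at most a simple pole at }s_0,\qquad \ker R\subset\ker\operatorname{Res}_{s_0}A(s). \tag{4}$$

Let $A_v(s)$ be the local operator and $\zeta_v$ the local zeta factor. At every place put
$$c_v(s)=\prod_{i=0}^{r-1}\frac{\zeta_v(s-id/2)}{\zeta_v(s+1+id/2)},\qquad B_v(s)=c_v(s)^{-1}A_v(s).$$
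We claim that for each $v$ there is a standard section $f_v^\circ$ such that $B_v(s)f_v^\circ$ has order $\le0$ at $s_0$.

*Suppose $G$ splits at $v$.* Take $f_v^\circ$ to be the normalized spherical section. By the Gindikin–Karpelevich formula [L], $A_v(s)$ multiplies it by
$$\prod_{\alpha\in\Phi_N}\frac{\zeta_v(s-\langle\rho_M,\alpha^\vee\rangle)}{\zeta_v(s+1-\langle\rho_M,\alpha^\vee\rangle)},$$
up to an entire nowhere vanishing factor which is $1$ for almost all $v$. The numbers $\langle\rho_M,\alpha^\vee\rangle$ form the strings $\{-id/2,\,1-id/2,\dots,id/2\}$ for $0\le i<r$. This is the decomposition of $\mathfrak n$ under a principal $\mathfrak{sl}_2$ of $\mathfrak m$, which in the three families reads
$$d+2=1+(d+1),\qquad \tbinom{2r}2=1+5+\dots+(4r-3),\qquad 27=1+9+17.$$
So the product telescopes to $c_v(s)$, and the claim holds.

*Suppose $G$ does not split at $v$.* Then $v$ is real or finite. The numbers $s_0-id/2$ are odd, so $c_v(s_0)$ is finite and nonzero. Also $A_v(s)$ cannot vanish at $s_0$ on all standard sections. To see this, take a section supported in the big cell with $f_s(w_0^{-1}n)=\varphi(n)$, where $\varphi\in C_c^\infty(N(k_v))$ has integral $1$. Then $A_v(s)f_s(1)=1$. At a real place this suffices because $K_v$-finite vectors are dense and $A_v(s)$ is a meromorphic family of continuous operators on smooth vectors [Wa, §10.1]. This proves the claim.

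We now have
$$A(s)=c(s)\bigotimes_vB_v(s),\qquad c(s)=\prod_{i=0}^{r-1}\frac{\zeta(s-id/2)}{\zeta(s+1+id/2)},$$
where $\zeta=\prod_v\zeta_v$ is the complete zeta function. It has a simple pole at $1$, and is finite and nonzero at all integers other than $0$ and $1$. Hence $c(s)$ has a simple pole at $s_0$, coming from $i=j$.

Apply the bound in (4) to $f_v\otimes\bigotimes_{u\ne v}f_u^\circ$, with $f_v$ arbitrary. It shows that each $B_v(s)$ is holomorphic at $s_0$. By the claim, the intertwining operator $B_v=B_v(s_0)$ is nonzero. Thus $\operatorname{Res}_{s_0}A(s)$ is a nonzero multiple of $\bigotimes B_v$. By (4), $R\ne0$ and
$$\ker R\ \subset\ \sum_v\Bigl(\ker B_v\otimes{\bigotimes_{u\ne v}}'I_u(s_0)\Bigr). \tag{5}$$

The next lemma is proved in §5.

**Lemma 3.** *Every maximal proper submodule of $I_v(s_0)$ contains $\ker B_v$.*

Let $\theta:I(s_0)\to\pi$ be an irreducible quotient. By the tensor product theorem, $\pi$ is isotypic as a module at $v$. So for a fixed vector $f^v$ away from $v$, the map $f_v\mapsto\theta(f_v\otimes f^v)$ has semisimple image. By Lemma 3 it kills $\ker B_v$. By (5), $\theta$ kills $\ker R$.

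Hence $I(s_0)/\ker R$ is the largest semisimple quotient of $I(s_0)$. This proves the Theorem. ∎

## 5. Proof of Lemma 3

Since $B_v\ne0$, the lemma holds whenever the sum of two proper submodules of $I_v(s_0)$ is always proper. We show that this is so except at real places where $D$ is definite, and we treat those places directly.

### Finite places

By the geometric lemma [BZ, 2.12], the normalized Jacquet module of $I_v(-s_0)$ along $N_0$ has composition factors $w\lambda_{-s_0}$, $w\in W^M$. By Lemma 1(c) over $k_v$, the character $\lambda_{-s_0}$ occurs exactly once. By Frobenius reciprocity, it occurs in the Jacquet module of every nonzero submodule.

The Jacquet functor is exact, so any two nonzero submodules of $I_v(-s_0)$ intersect nontrivially. Dually, the sum of two proper submodules of $I_v(s_0)$ is proper.

### Infinite places

Let $\delta=[k_v:\mathbb R]$, and let $\mathfrak k\oplus\mathfrak p$ be the complexified Cartan decomposition for the real Lie group $G(k_v)$. Realize all the $I_v(s)$ on one space of functions on $K_v$. We use the following formula of Sahi [S1, S2], obtained also by Zhang [Z] and, for $r=2$ over $\mathbb R$, by Howe and Tan [HT]. The $K_v$-types are summarized in [MS, §1.1].

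**Transition formula.** *The space is a multiplicity-free sum of $K_v$-types $V_x$, indexed by $x=m+\eta$ with $m\in\mathbb Z^r$ as in the table. If $x$ and $x'=x\pm e_i$ are both types, then the component $\mathfrak p\otimes V_x\to V_{x'}$ of the action on $I_v(s)$ is*
$$\delta s+1\pm2x_i \tag{6}$$
*times a nonzero map independent of $s$.*

| Place | Condition on $m$ | Shift $\eta$ |
|---|---|---|
| complex | $m_1\ge\dots\ge m_r\ge0$ | $\eta_i=\frac d2(r-i)+\frac12$ |
| real, $D$ split | $m_1\ge\dots\ge m_{r-1}\ge\lvert m_r\rvert$ | $\eta_i=\frac d4(r-i)$ |
| real, $r=2$, $D$ indefinite of signature $(d_+,d_-)$ | $m_1\ge\lvert m_2\rvert$ | $\bigl(\frac d4,\frac{d_--d_+}4\bigr)$ |
| real, $D$ definite | $m_1\ge\dots\ge m_r$ | $\eta_i=\frac d4(r+1-2i)$ |

Here $e_i$ is the standard basis of $\mathbb Z^r$, and $\eta$ is the half-sum of the positive restricted roots of the compact symmetric space $K_v/(K_v\cap M)$.

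Put $\ell=(\delta s_0-1)/2$. At $s_0$, the factor (6) vanishes exactly when the step from $x$ to $x'$ moves a coordinate into $[-\ell,\ell]$ from outside.

Any two types are joined by a path of types that is monotone in each coordinate: raise the coordinates that must grow from left to right, then lower the others from right to left. Consequently $V_x$ lies in the submodule generated by $V_y$ provided that, for all $i$,
$$y_i>\ell\ \Rightarrow\ x_i>\ell,\qquad y_i<-\ell\ \Rightarrow\ x_i<-\ell. \tag{7}$$

**The first three rows.** Here a single $y$ satisfies (7) for all $x$. We can take $y=\eta$, except in the third row when $j=0$. In that case $\ell=0$ and every type has $x_1>0$, so any $y$ with $y_2=0$ works. Such a $y$ exists: the trivial discriminant makes $d_\pm$ even, so $4\mid d_--d_+$.

Thus $V_y$ generates $I_v(s_0)$. No proper submodule contains this type, so a sum of proper submodules is proper.

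**The last row.** The types are the $x\in\mathbb Z^r$ with $x_i-x_{i+1}\ge d/2$, and $\ell=jd/4$. Let $n(x)$ be the number of coordinates outside $[-\ell,\ell]$. At most $j+1$ coordinates fit inside, so $n(x)\ge r-j-1$. Call $x$ *extremal* if equality holds.

The extremal types generate $I_v(s_0)$. Indeed, given $x$, choose $p,p'\ge0$ with $p+p'=r-j-1$ such that the first $p$ coordinates of $x$ exceed $\ell$ and the last $p'$ are less than $-\ell$. Then
$$y_i=\ell+(p+1-i)d/2$$
defines an extremal type satisfying (7).

The operator $B_v(s)$ acts on $V_x$ by a scalar $\mu_x(s)$. Since it intertwines $I_v(s)$ with $I_v(-s)$, formula (6) gives
$$(s+1\pm2x_i)\,\mu_{x\pm e_i}(s)=(-s+1\pm2x_i)\,\mu_x(s).$$
Hence $\operatorname{ord}_{s_0}\mu_x-n(x)$ is independent of $x$. As $B_v(s)$ is holomorphic and nonzero at $s_0$, the operator $B_v$ is nonzero exactly on the extremal types.

If a maximal proper submodule $U$ did not contain $\ker B_v$, then $U+\ker B_v=I_v(s_0)$. So $U$ would contain every extremal type, and therefore equal $I_v(s_0)$. This contradiction proves Lemma 3. ∎

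## Appendix. There are no other poles

The following is the corresponding case of [HS, Proposition 6.3]. It is not used above. We follow the classical method of nonsingular Fourier coefficients (compare [KR]).

**Proposition 4.** *Let $k$ be a number field. If $s_0>0$ is not of the form $1+jd/2$ with $0\le j<r$, then $E(s,f)$ is holomorphic at $s_0$.*

We quote one result of Weissman [We]: for such $s_0$, the representation $I_v(s_0)$ is irreducible at a finite place where $G$ splits.

*Proof.* Write the characters of $N(k)\backslash N(\mathbb A)$ as $\psi_\xi$, with $\xi\in J(k)$.

*Step 1. For invertible $\xi$ and a smooth factorizable holomorphic section $f$, the Euler product*
$$\mathcal W_\xi(s,f)=\int_{N(\mathbb A)}f_s(w_0^{-1}n)\psi_\xi(n)\,dn$$
*continues holomorphically to $\operatorname{Re}s>0$.*

In this half-plane, $n\mapsto f_{v,s}(w_0^{-1}n)$ is a holomorphic family of $M(k_v)$-smooth vectors in $L^2(N(k_v))$. So is its Fourier transform. The $M(k_v)$-orbit of $\xi$ is open, so the value at $\xi$ is holomorphic, by Sobolev's lemma or by local constancy. This handles each local factor.

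Now let $v$ be an odd split place where all data are unramified and $\xi$ is unimodular. Let $O$, $\varpi$ and $\mathbb F_q$ be its integers, uniformizer and residue field. By Hensel's lemma, all elements of $\xi+\varpi J(O)$ are $M(O)$-conjugate. Averaging over them restricts the local integral to $\varpi^{-1}J(O)$. Diagonalizing and computing in $\mathrm{SL}_2^r$, we find that the local factor is
$$S_r(u)=\sum_{x\in J(\mathbb F_q)}u^{\operatorname{rk}x}\,\psi\Bigl(\sum_i\xi_ix_{ii}\Bigr),\qquad u=q^{-s-1-(r-1)d/2},$$
where $\psi$ is a nontrivial character of $\mathbb F_q$ and all $\xi_i\ne0$.

Fix the lower right block $x'\in J_{r-1}$, of rank $i$, and sum over the first row $(x_{11},y)\in\mathbb F_q\times D^{r-1}$. In this partial sum we may assume $x'=\operatorname{diag}(t_1,\dots,t_i,0,\dots,0)$.

If $y_l\neq0$ for some $l>i$, then $\operatorname{rk}x$ is independent of $x_{11}$, and the sum over $x_{11}$ vanishes. Otherwise the rank is $i$ when $x_{11}=\sum_{l\le i} Q(y_l)/t_l$, and $i+1$ for other $x_{11}$. Here $Q$ is the split quadratic form of $D$, whose Gauss sum is $q^{d/2}$. The partial sum is therefore $(1-u)(q^{d/2}u)^i$. Hence
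$$S_r(u)=(1-u)S_{r-1}(q^{d/2}u)=\prod_{i=0}^{r-1}\bigl(1-q^{-s-1-id/2}\bigr).$$
The product over $v$ converges for $\operatorname{Re}s>0$, which proves Step 1.

*Step 2.* Fix a finite split place $v$ and a factorizable section $f^v$ away from $v$. Choose $f_v$ supported in the big cell, with $f_{v,s}(w_0^{-1}n)=\varphi(n)$. Take $\varphi\in C_c^\infty(N(k_v))$ nonzero, with Fourier transform supported on invertible elements. Put $f=f_v\otimes f^v$.

For $g\in G(\mathbb A)$ with $g_v=1$, only the big cell contributes to $n\mapsto E(s,f)(ng)$. The Fourier coefficients of this function are therefore the $\mathcal W_\xi(s,g\cdot f)$. They vanish for noninvertible $\xi$, and the others are holomorphic at $s_0$ by Step 1. So the polar part of $E(s,f)$ vanishes at all such $g$, and hence everywhere by weak approximation.

Now consider the germs at $s_0$ of holomorphic sections $f_v'$ for which $E(s,f_v'\otimes f^v)$ is holomorphic. They form a $G(k_v)$-stable module over the ring of holomorphic germs, and it contains $f_v$. By irreducibility, their values at $s_0$ fill $I_v(s_0)$. Nakayama's lemma, applied to the vectors fixed by each compact open subgroup of $K_v$, shows that this module contains every germ. ∎
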